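\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\dual}{{\scriptscriptstyle\vee}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\LLL}{{\mathcal L}}
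\newcommand{\XXX}{{\mathcal X}}
\newcommand{\MMM}{{\mathfrak M}}
\newcommand{\lra}{\longrightarrow}

\title[Unirationality of Fano fixed loci]{Theta divisors and unirationality of\\ the Fano manifolds of\\ Flapan--Macr\`i--O'Grady--Sacc\`a}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n$ divisible by 4, Flapan, Macr\`i, O'Grady and Sacc\`a found a
family of Fano $n$-folds of index 3, which are components of the fixed loci of
antisymplectic involutions on hyperk\"ahler manifolds. The first family is that
of cubic fourfolds. We prove that the general member of every one of these
families is unirational. More precisely, it has $n$ birational conic bundle
structures whose fibers through a general point have independent tangent
directions. The fibers are characteristic curves of theta divisors on the
ambient hyperk\"ahler manifold. They are deformations of rational normal curves
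passing through the zeros of sections of rank 2 bundles on a K3 surface.
\end{abstract}

\maketitle

\section*{Introduction}

Lehn, Lehn, Sorger and van Straten \cite{LLSvS} embedded a cubic fourfold
without planes into a hyperk\"ahler eightfold. The eightfold has a polarization
of square 2 and an antisymplectic involution, and the cubic is a component of
the fixed locus. Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1},
\cite{FMOS2} showed that this is the first term of an infinite series. For every
$n$ divisible by 4, a hyperk\"ahler manifold $X$ of $K3^{[n]}$-type with an
ample line bundle $L$ of square 2 and divisibility 2 contains a Fano $n$-fold
$F(X,L)$ of index 3, obtained in the same way.

Cubic fourfolds are unirational, and one would like to know whether the same is
true for the rest of the series. This is an instance of the old problem of
unirationality of Fano manifolds. The classical constructions use equations of
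low degree and linear subspaces. They do not apply to $F(X,L)$, which is defined
through the Torelli theorem and has a fixed index while its dimension grows. The
closest earlier result is in \cite{FMOS1}, \cite{FMOS2}: the manifolds $F(X,L)$
degenerate to a singular rational variety, which is a nodal cubic for $n=4$. But
unirationality is not known to be preserved by smoothing. To our knowledge, no
smooth member of the series was known to be unirational for $n\geq 8$.

We prove that $F(X,L)$ is unirational for all $n$, provided that $(X,L)$ lies in
a dense Zariski open subset of the moduli space (Theorem \ref{main}). It is also
birational to a conic bundle (Corollary \ref{cor}). We do not decide whether
\emph{every} smooth member is unirational.

For a cubic fourfold, our construction amounts to the conic bundles given by
projections from lines. In general, the role of a line is played by an object
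$A$ of the derived category of a K3 surface. Suppose that $X$ is a moduli space
of objects on the same surface. Then $A$ defines a theta divisor in $|L|$, which
contains $F(X,L)$. Since $F(X,L)$ is Lagrangian, it is a union of characteristic
curves of this divisor. Characteristic curves of ample divisors tend to be
transcendental \cite{HV}. Here they are rational, because $F(X,L)$ stays in the
theta divisor when $A$ moves (Sect.~\ref{theta}). They are pencils of
extensions, similar to the Hecke curves of Narasimhan and Ramanan \cite{NR}.

We compute these curves on the degeneration of \cite{FMOS1}, where the Fano
manifold is replaced by the space $\PP^n$ containing a K3 surface of genus $n$.
Given a suitable rank 2 bundle on the surface, a general point $p\in\PP^n$
defines a skew-symmetric form of odd size on its space of sections. The kernel
of this form is spanned by one section, and our curve is the rational normal
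curve through $p$ and the zeros of that section. Letting the bundle acquire a
singularity, we show that these curves span the tangent space at $p$
(Sect.~\ref{bundles}). In Sect.~\ref{special} we place them in a hyperk\"ahler
manifold.

A very general $X$ is not a moduli space of objects on a K3 surface. To reach
it, we move the curves along the deformations of infinitely many Fourier--Mukai
models of one K3 surface of Picard number 20. Together these deformations are
Zariski dense in the moduli space. All our curves have degree 2, so their
existence is a constructible condition, and the theorem follows
(Sect.~\ref{deform}).

We work over $\CC$.

\section{Antisymplectic involutions and their fixed loci}\label{prelim}

Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type with Beauville--Bogomolov
form $q$. Let $L$ be an ample line bundle with $q(L)=2$ and
$q(L,H^2(X,\ZZ))=2\ZZ$. Such pairs exist exactly when $4$ divides $n$, and their
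moduli space $\MMM_n$ is irreducible of dimension 20 (\cite{Ap}; see also
\cite{De}). Throughout the paper we write
$$
n=2m,\qquad m\geq 2 \mbox{ even}.
$$
By the Torelli theorem, $X$ has a unique involution $\tau$ which fixes $L$ and
acts by $-1$ on $L^\perp\subset H^2(X,\ZZ)$. It is antisymplectic, so its fixed
locus is smooth and Lagrangian.

\begin{theorem}[Flapan--Macr\`i--O'Grady--Sacc\`a]\label{FMOS}
The fixed locus of $\tau$ has two connected components. One of them, denoted
$F(X,L)$, is a Fano manifold of dimension $n$ and index $3$.
\end{theorem}

See \cite{FMOS1} for the first assertion and \cite{FMOS2} for the second. We
recall the degeneration used in these papers, which also specifies the
component.

\subsection{The degeneration}\label{degen}
Let $S$ be a K3 surface with $\Pic S=\ZZ h$, $h$ ample, $h^2=2n-2$. It is
embedded in the space $\PP^n$ of lines in $H^0(\OOO(h))^\dual$. Consider the
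Mukai vectors
$$
v=(0,h,1-n),\qquad \lambda=(2,-h,m-1),\qquad \delta=(2,-h,m).
$$
They are pairwise orthogonal, of squares $2n-2$, $2$ and $-2$. We write
$w=\langle r,d,c\rangle$ if $w\cdot e^{h/2}=(r,dh/2,c)$. For integral $w$ we
have $d\equiv r \bmod 2$ and $c\in\frac14\ZZ$. The Mukai pairing becomes
$dd'(n-1)/2-rc'-r'c$, and
\begin{gather*}
v=\langle 0,2,0\rangle,\qquad
\lambda=\langle 2,0,-\tfrac12\rangle,\qquad
\delta=\langle 2,0,\tfrac12\rangle,\\
v(\OOO(-h)[1])=\langle -1,1,-\tfrac{n+3}{4}\rangle,\qquad
v(\OOO_y)=\langle 0,0,1\rangle .
\end{gather*}

Normalize slopes so that $\OOO(h)$ has slope 1. Let $\AAA\subset D^b(S)$ be the
tilt of the category of coherent sheaves at slope $-\frac12$. Thus $E\in\AAA$ if
its only cohomology sheaves are a torsion free $\HHH^{-1}(E)$ with
Harder--Narasimhan slopes $\leq-\frac12$, and $\HHH^0(E)$ with slopes
$>-\frac12$. Put
$$
Z_a\langle r,d,c\rangle=ar-c+\sqrt{-1}\,d .
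$$
A class of square $-2$ with $d=0$ and $r>0$ has $r\geq2$ and $c=1/r$. So
$\sigma_a=(Z_a,\AAA)$ is a stability condition for all $a>\frac14$, by
\cite[Sect. 6]{Br}. For large $a$, its stable objects of class $v$ are the
Gieseker stable sheaves. They form the compactified Jacobian $M_h(v)\to|h|$ of
degree 0.

A strictly $\sigma_a$-semistable object of class $v$ has two stable factors. Their
classes are $w=\langle r,1,ar\rangle$ and $v-w$, with $r$ odd, and
$$
-2\leq w^2=(v-w)^2=\tfrac{n-1}{2}-2ar^2<\tfrac{n-2}{2}.
$$
Hence there are finitely many walls with $a>\frac14$. The nonsplit extensions of
such factors depend on
$$
2(w^2+2)+(w,v-w)-1=w^2+n+2\leq 2n-2
$$
parameters.

Let $X_0$ be the moduli space of $\sigma_a$-stable objects of class $v$ in
$\AAA$, for $a$ slightly greater than $\frac14$. By the count just made, $X_0$
and $M_h(v)$ have a common open subset whose complements have codimension at
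least 2. By \cite{BM1}, \cite{Yo}, $X_0$ is a projective manifold of
$K3^{[n]}$-type, and the Mukai map $\Theta:v^\perp\to H^2(X_0,\ZZ)$ is a Hodge
isometry. We normalize it by $\Theta(v(A))=-c_1(\RHom(A,\EEE))$, where $\EEE$ is
the twisted universal family. Put
$$
L_0=\Theta(\lambda),\qquad \Delta=\Theta(\delta),\qquad
H_a=\Theta\langle1,0,-a\rangle .
$$
The class $H_a$ is the ample class attached to $\sigma_a$ in \cite{BM1}. Hence
$L_0=2H_{1/4}$ is nef, and
\begin{equation}\label{kodaira}
(a+\tfrac14)L_0=H_a+(a-\tfrac14)\Delta .
\end{equation}
The class $L_0$ has square 2. It has divisibility 2, because $v+\lambda$ is
divisible by 2. Its multiples define a birational contraction
$X_0\to\overline X_0$.

A point $p\in\PP^n$ is a line in $\Ext^2(\OOO,\OOO(-h))=H^0(\OOO(h))^\dual$. It
defines an object $E_p\in\AAA$ of class $v$ by the triangle
\begin{equation}\label{Ep}
\OOO(-h)[1]\lra E_p\lra\OOO\stackrel{p}{\lra}\OOO(-h)[2].
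\end{equation}
These objects replace the zero section of $M_h(v)$ when one crosses the first
wall. For general $p$ they belong to $X_0$; this will be checked again in Lemma
\ref{stable}. Let $\Sigma\subset X_0$ be the locus of these general $E_p$. In
\cite{FMOS1}, \cite{FMOS2}, the pairs $(X,L)$ are specialized to
$(\overline X_0,L_0)$, and \emph{the Fano component of Theorem \ref{FMOS} is the
one that specializes to the closure of the image of $\Sigma$}.

\subsection{A criterion of unirationality}
Let $F$ be a projective manifold of dimension $n$ with an ample line bundle $L$.
We say that $(F,L)$ has \emph{enough conics} if there are sections
$\xi_1,\ldots,\xi_n$ of $T_F\otimes L$ with the following two properties. They
are linearly independent at a general point. For each $j$, a general point of
$F$ lies on the image of a morphism $\gamma:\PP^1\to F$ with $\deg\gamma^*L=2$
and $d\gamma\wedge\gamma^*\xi_j=0$.

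\begin{lemma}\label{criterion}
(i) In an algebraic family of polarized manifolds, the members having enough
conics form a constructible subset of the base.

(ii) If $(F,L)$ has enough conics, then $F$ is unirational.
\end{lemma}

\begin{proof}
The points of $F$, the sections of $T_F\otimes L$ and the morphisms of degree 2
are parametrized by schemes of finite type over the base. So (i) follows from
Chevalley's theorem and the constructibility of fiber dimension.

For (ii), note that only one irreducible curve tangent to $\xi_j$ passes through
a point where $\xi_j\neq0$, and that it is smooth at this point. Therefore the
curve through the generic point of $F$ is defined over $\CC(F)$. It is
geometrically rational and has a smooth rational point, so it is rational over
$\CC(F)$. We obtain a rational map $g_j:F\times\mathbb A^1\dashrightarrow F$ such
that, for general $x$, the map is defined at $(x,0)$, we have $g_j(x,0)=x$, and
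$\partial g_j/\partial t\,(x,0)$ spans the line defined by $\xi_j(x)$. Fix a
general $x$. The rational map
$$
(t_1,\ldots,t_n)\mapsto g_n(\ldots g_2(g_1(x,t_1),t_2)\ldots,t_n)
$$
from $\mathbb A^n$ to $F$ is defined and \'etale at the origin.
\end{proof}

Our aim is the following statement.

\begin{theorem}\label{main}
Let $n$ be any positive multiple of $4$. There is a dense Zariski open subset of
$\MMM_n$ over which $F(X,L)$, polarized by $L$, has enough conics. In
particular, the general $F(X,L)$ is unirational.
\end{theorem}

\section{Theta divisors and pencils of extensions}\label{theta}

In this section $S$ is any projective K3 surface. An object $E\in D^b(S)$ is
\emph{simple} if $\Hom(E,E)=\CC$ and $\Ext^i(E,E)=0$ for $i<0$. In a projective
family of K3 surfaces, simple objects are parametrized by an algebraic space
\cite{In}, \cite{Li}. This space is smooth over the base at every object whose
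Mukai vector remains algebraic in the family (\cite{Mu} for sheaves,
\cite[Theorem 1.4]{Pe} in general).

Let $X$ be a compact connected complex manifold. By a \emph{complete family}
$\EEE=(E_x)_{x\in X}$ we mean a family of simple objects, given locally on $X$
and up to twists by line bundles from the base, which is a universal deformation
at every point. Then $T_xX=\Ext^1(E_x,E_x)$, and $X$ carries the Mukai symplectic
form $\omega(e,e')=\tr(e\circ e')$.

Call a simple object $A$ \emph{admissible} if $\chi(A,E_x)=0$ and
$\Ext^i(A,E_x)=0$ for all $x\in X$ and all $i\neq0,1$. This condition is open,
since $X$ is compact. For such $A$, the complex $\RHom(A,\EEE)$ is locally a
square matrix. Its determinant is a section
$$
\theta_A\in H^0(X,L),\qquad L=\det\RHom(A,\EEE)^{-1},
$$
which vanishes exactly where $\Hom(A,E_x)\neq0$.

Fix a point $x$ such that $\dim\Hom(A,E)=1$, where $E=E_x$. The space
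$\Ext^1(A,E)$ and its Serre dual $\Ext^1(E,A)$ then have dimension 1. Let
$s:A\to E$ and $u:E\to A[1]$ be generators, and complete $s$ to a triangle
$$
A\stackrel{s}{\lra}E\lra K\stackrel{\kappa_0}{\lra}A[1].
$$

\begin{lemma}\label{derivative}
(i) The differential of $\theta_A$ at $x$ equals $\omega(s\circ u,\cdot\,)$ up to
a nonzero factor.

(ii) If $\Hom(A',E)\neq0$ for all small deformations $A'$ of $A$, then
$\dim\Ext^1(K,A)=2$.
\end{lemma}

\begin{proof}
On the product of the deformation spaces of $A$ and $E$, the complex $\RHom$ is
quasi-isomorphic to a $1\times1$ matrix, that is, to a function. The derivative
of this function along $(b,e)\in\Ext^1(A,A)\oplus\Ext^1(E,E)$ is the obstruction
$e\circ s-s\circ b\in\Ext^1(A,E)$ to extending $s$. Pairing it with $u$, we get
$$
\pm\tr\bigl(e\circ(s\circ u)\bigr)\pm\tr\bigl((u\circ s)\circ b\bigr).
$$
Taking $b=0$ proves (i). Under the hypothesis of (ii), the expression vanishes
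for $e=0$ and all $b$. By Serre duality, $u\circ s=0$. Since
$\Hom(E,A)=\Ext^2(A,E)^\dual=0$, we have an exact sequence
$$
0\lra\Hom(A,A)\lra\Ext^1(K,A)\lra\Ext^1(E,A)\stackrel{\circ s}{\lra}\Ext^1(A,A).
$$
Its last map is zero, which proves (ii).
\end{proof}

In the situation of (ii), every nonzero $\kappa\in\Ext^1(K,A)$ defines a triangle
$$
A\stackrel{s_\kappa}{\lra}E_\kappa\stackrel{\pi_\kappa}{\lra}K
\stackrel{\kappa}{\lra}A[1].
$$
The $E_\kappa$ form a family over $\PP^1$, which is an extension of the constant
family $K$ by $A\boxtimes\OOO_{\PP^1}(1)$. We call it the \emph{pencil} of
$(A,x)$. We say that the pencil \emph{lies in $X$} if it is induced from $\EEE$
by a morphism $\gamma:\PP^1\to X$ with $\gamma([\kappa_0])=x$.

On a smooth hypersurface of $X$, the kernel of the restriction of $\omega$ is a
field of lines. Its integral curves are called \emph{characteristics}.

\begin{lemma}\label{char}
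Suppose that the pencil of $(A,x)$ lies in $X$.

(i) We have $\deg\gamma^*L=2$, and the tangent vector of $\gamma$ at $[\kappa_0]$
equals $s\circ u$ up to a nonzero factor.

(ii) Suppose that $d_x\theta_A\neq0$. Let $F$ be a germ of Lagrangian submanifold
at $x$ on which $\theta_A$ vanishes. Let $\xi_A$ be the section of $T_F\otimes L$
corresponding to $d\theta_A$ under the isomorphism $N_{F/X}^\dual\simeq T_F$
given by $\omega$. Then, near $[\kappa_0]$, the curve $\gamma$ lies in $F$ and is
tangent to $\xi_A$.
\end{lemma}

\begin{proof}
The description of the family as an extension gives
$\deg\gamma^*L=-\chi(A,A)=v(A)^2$. We assume here, as everywhere below, that
$v(A)^2=2$. The Kodaira--Spencer class of the deformation
$\kappa+\varepsilon\kappa'$ is $\pm s_\kappa\circ\kappa'\circ\pi_\kappa$. If
$\kappa'$ is not proportional to $\kappa$, then $\kappa'\circ\pi_\kappa$ is a
nonzero element of $\Ext^1(E_\kappa,A)$. This proves (i).

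For $\kappa$ near $\kappa_0$, the space $\Hom(A,E_\kappa)$ is spanned by
$s_\kappa\neq0$, by semicontinuity. So Lemma \ref{derivative} (i) applies at
$\gamma([\kappa])$, and shows that $\gamma$ is a characteristic of
$\{\theta_A=0\}$. Along $F$, the characteristic line is spanned by $\xi_A$, which
is tangent to $F$. By uniqueness of integral curves, $\gamma$ stays in $F$.
\end{proof}

\section{Rank 2 bundles and rational normal curves}\label{bundles}

We return to the surface $S$ of \ref{degen}. By \cite{La}, a smooth curve in
$|h|$ has a $g^1_{m+1}$, but no $g^1_m$ and no $g^2_{m+2}$. So this pencil and
its residual series are free of base points. Let $V_0$ be the associated
Lazarsfeld--Mukai bundle \cite{La}. It is a globally generated stable bundle of
rank 2, with
$$
v(V_0)=(2,h,m),\qquad h^0(V_0)=m+2,\qquad h^1(V_0)=h^2(V_0)=0 .
$$
Since $v(V_0)^2=-2$, it is the only stable sheaf with this Mukai vector.

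Let $N$ be the moduli space of stable sheaves with Mukai vector $(2,h,m-1)$. It
is smooth and irreducible of dimension 4 \cite{Yo}. If $V\in N$ is not locally
free, the inequality $v(V^{\dual\dual})^2\geq-2$ shows that $V$ is the kernel of
a surjection $V_0\to\OOO_y$. These kernels form a 3-dimensional family, so the
general $V\in N$ is locally free. They have $H^1(V)=0$, because $V_0$ is globally
generated. Let $N^\circ\subset N$ be the nonempty open subset where $H^1(V)=0$.

For $V\in N^\circ$, the space $H^0(V)$ has odd dimension $m+1$. By stability,
every nonzero section $s$ gives an exact sequence
\begin{equation}\label{serre}
0\lra\OOO\stackrel{s}{\lra}V\lra\III_Z(h)\lra0,
\end{equation}
where $Z=Z_s$ has length $m+2$. It follows that $H^0(\III_Z(h))=s\wedge H^0(V)$
has dimension $m$. So the span $\langle Z\rangle\subset\PP^n$ has dimension $m$.

A point $p\in\PP^n$ defines, up to a scalar, a skew-symmetric form
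$\beta_p(s,s')=p(s\wedge s')$ on $H^0(V)$, and similarly on $H^0(V_0)$.

\begin{lemma}\label{kernel}
(i) For $V\in N^\circ$, the variety $I_V=\{([s],p)\mid s\in\ker\beta_p\}$ is a
$\PP^m$-bundle over $\PP(H^0(V))$ with fibers $\langle Z_s\rangle$. It maps
birationally onto $\PP^n$.

(ii) For general $p$, the form $\beta_p$ on $H^0(V_0)$ is nondegenerate.
\end{lemma}

\begin{proof}
We have $s\in\ker\beta_p$ if and only if $p$ annihilates $s\wedge H^0(V)$. This
gives the bundle structure, so $I_V$ is irreducible of dimension $n$. The fibers
of $I_V\to\PP^n$ are projective spaces, and they are nonempty because $m+1$ is
odd. This proves (i).

For $V_0$, the analogous variety is a $\PP^{m-1}$-bundle over $\PP^{m+1}$, again
of dimension $n$. Now the kernels have even dimension, so all the nonempty fibers
over $\PP^n$ have positive dimension. Hence the projection is not dominant.
\end{proof}

Suppose that $Z=\{z_1,\ldots,z_{m+2}\}$ is reduced. Let
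$\ell_i\subset H^0(\OOO(h))^\dual$ be the line over $z_i$. Up to a scalar, there
is a unique nontrivial relation
$$
\textstyle\sum\rho_i=0,\qquad\rho_i\in\ell_i .
$$
It is the extension class of (\ref{serre}), viewed in
$\Ext^2(\OOO_Z,\OOO(-h))=\bigoplus\ell_i$. As always in Serre's construction,
$\rho_i\neq0$ if and only if $V$ is locally free at $z_i$ \cite{GH}. If $V$ is
locally free, every $p\in\langle Z\rangle$ can therefore be written as
$$
\textstyle p=\sum t_i\rho_i ,\qquad t_i\in\CC .
$$
The numbers $t_i$ are determined up to a common affine transformation.

\begin{definition}
A pair $(V,p)\in N^\circ\times\PP^n$ is \emph{good} if $V$ is locally free,
$\ker\beta_p$ is spanned by one section $s$, the scheme $Z_s$ is reduced, and the
$t_i$ are distinct. For a good pair, we set
$$
\textstyle\eta(V,p)=\sum t_i^2\rho_i\ \bmod p .
$$
This is a tangent vector to $\PP^n$ at $p$, well defined up to a scalar.
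\end{definition}

\begin{lemma}\label{span}
For general $p\in\PP^n$, there are bundles $V_1,\ldots,V_n\in N^\circ$ such that
the pairs $(V_j,p)$ are good and the vectors $\eta(V_j,p)$ form a basis of
$T_p\PP^n$.
\end{lemma}

\begin{proof}
Choose $s_0\in H^0(V_0)$ with reduced zero scheme $Z_0$. For $y\notin Z_0$, let
$V_y\in N^\circ$ be the preimage in $V_0$ of
$\III_{Z_0\cup y}(h)\subset\III_{Z_0}(h)$. For $s_0$, and hence for a general
section $s$ of $V_y$, the scheme $Z_s$ is reduced. It consists of $y$ and of the
$m+1$ zeros of $s$ as a section of $V_0$. The coefficient of $y$ in the relation
is zero, and the other coefficients are not.

Deforming $V_y$ together with $s_0$, we find a locally free $V\in N^\circ$ whose
general section has a reduced zero scheme. By Lemma \ref{kernel} (i), $(V,p)$ is
good for general $p$. So the good pairs form a dense open subset of
$N^\circ\times\PP^n$.

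Choose $n+1$ points $y\in S\setminus Z_0$ spanning $\PP^n$, and then a general
$p$. The set of $V$ for which $(V,p)$ is good is dense in $N$. By Lemma
\ref{kernel} (i), for each chosen $y$ the kernel of $\beta_p$ on $H^0(V_y)$ is
spanned by a general section $s$, and $p$ is a general point of
$\langle Z_s\rangle$. In particular, $p\notin\langle Z_s\setminus y\rangle$.

Let $V$ tend to $V_y$, with $(V,p)$ good. The kernel of $\beta_p$, the points
$z_i$ and the relation $(\rho_i)$ vary continuously. We may also choose
continuously a decomposition $p=\sum p_i$, with $p_i=t_i\rho_i\in\ell_i$. Number
the points so that $z_1$ tends to $y$. Then $\rho_1$ tends to zero, whereas $p_1$
and the $\rho_i$ with $i>1$ have nonzero limits. So $t_1\to\infty$, while the
other $t_i$ stay bounded. Therefore
$$
t_1^{-1}\sum t_i^2\rho_i=p_1+\sum_{i>1}\frac{t_i}{t_1}\,p_i
$$
tends to a nonzero vector over $y$. Thus the direction of $\eta(V,p)$ tends to
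that of the line joining $p$ to $y$. These $n+1$ lines span $T_p\PP^n$, which
proves the lemma.
\end{proof}

Let $(V,p)$ be a good pair and put $A=V^\dual=V(-h)$, so that $v(A)=\lambda$. By
(\ref{Ep}) and Serre duality,
\begin{equation}\label{skew}
\RHom(A,E_p)=\bigl[H^0(V)\stackrel{\beta_p}{\lra}H^0(V)^\dual\bigr],
\end{equation}
placed in degrees 0 and 1. So $\Hom(A,E_p)$ is spanned by $s$. Since $m+1$ is
odd, $\Hom(A',E_p)\neq0$ for all small deformations $A'$ of $A$. The proof of
Lemma \ref{derivative} (ii) only involves the two objects, so the pencil of
$(A,E_p)$ is defined.

\begin{lemma}\label{pencil}
(i) Every member $E$ of the pencil of $(A,E_p)$ has exactly two cohomology
sheaves. We have $\HHH^{-1}(E)=\OOO(-h)$, and $\HHH^0(E)$ is an extension of
$\OOO_Z$ by $\III_Z$ whose torsion has length at most $1$. Moreover,
$\Hom(\OOO_y,E)=0$ for all $y\in S$.

(ii) For a suitable affine parameter $t$ on the pencil, the members near $E_p$
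are the objects $E_{p(t)}$, where
$$
p(t)=\sum\frac{t_i}{1-t\,t_i}\,\rho_i .
$$
In particular, $p(0)=p$ and $p'(0)=\eta(V,p)$.
\end{lemma}

The curve $p(t)$ is the rational normal curve in $\langle Z\rangle=\PP^m$ through
the $m+3$ points $z_1,\ldots,z_{m+2},p$.

\begin{proof}
The composition $A\to E_p\to\OOO$ has image $\III_Z$ and kernel $\OOO(-h)$. Since
$H^1(\OOO)=0$, the cone $K$ of $A\to E_p$ fits in a triangle
$$
W\otimes\OOO(-h)[1]\lra K\lra\OOO_Z\stackrel{k}{\lra}W\otimes\OOO(-h)[2],
\qquad\dim W=2 .
$$
We view $k$ as a linear map $W^\dual\to\bigoplus\ell_i$. As
$\Ext^1(\OOO_Z,A)=0$, we have
$$
\Ext^1(K,A)=\ker\bigl(W^\dual\otimes H^0(V)\lra\Ext^2(\OOO_Z,A)\bigr).
$$
This kernel contains $W^\dual\otimes s$, because $s$ vanishes on $Z$. Both spaces
have dimension 2, so they coincide. Let $E_\varphi$ be the member of the pencil
corresponding to $\varphi\otimes s$, where $0\neq\varphi\in W^\dual$. The
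cohomology sequence of $A\to E_\varphi\to K$ gives
$\HHH^{-1}(E_\varphi)=\ker\varphi\otimes\OOO(-h)$, and an extension
$$
0\lra\III_Z\lra\HHH^0(E_\varphi)\lra\OOO_Z\lra0 .
$$
Let $\epsilon(\varphi)\in\Ext^1(\OOO_Z,\III_Z)=\CC^{m+2}$ be its class. Here the
identification is such that the extension $\OOO$ has class $(1,\ldots,1)$. The
map $K\to A[1]$ extends to a morphism from the above triangle to the triangle
$$
\OOO(-h)[1]\lra A[1]\lra\III_Z[1]\lra\OOO(-h)[2]
$$
given by (\ref{serre}). Its other components are $\varphi$ and
$\epsilon(\varphi)$. After fixing the sign of $(\rho_i)$, the commutativity of
the last square reads
$$
k(\varphi)=\bigl(\epsilon_i(\varphi)\rho_i\bigr)_i .
$$

The sheaf $\HHH^0(E_\varphi)$ is locally free at $z_i$ if
$\epsilon_i(\varphi)\neq0$. Otherwise its torsion at $z_i$ has length 1. Suppose
that all the $\epsilon_i(\varphi)$ are nonzero. Then $\HHH^0(E_\varphi)=\OOO$,
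and its map to $\OOO_Z$ sends 1 to $(\epsilon_i(\varphi)^{-1})_i$. So $E_\varphi$
is of the form (\ref{Ep}). Its class in
$\Ext^2(\OOO,\ker\varphi\otimes\OOO(-h))$ is the pullback of $k$ to $\OOO$,
because the map $E_\varphi\to K$ is compatible with truncations. Evaluating on
any $\varphi'$ not proportional to $\varphi$, we find that this class is the
point
\begin{equation}\label{point}
\sum\frac{\epsilon_i(\varphi')}{\epsilon_i(\varphi)}\,\rho_i .
\end{equation}

Choose a basis $\varphi_0,\varphi_1$ of $W^\dual$, where $\varphi_0$ corresponds
to $E_p$ and $\epsilon(\varphi_0)=(1,\ldots,1)$. By (\ref{point}), we may take
$t_i=\epsilon_i(\varphi_1)$. Then (ii) is the formula (\ref{point}) for
$\varphi=\varphi_0-t\varphi_1$ and $\varphi'=\varphi_1$. Since the $t_i$ are
distinct, at most one $\epsilon_i(\varphi)$ vanishes for any $\varphi\neq0$. This
bounds the torsion.

Finally, all the components of $k(\varphi_0)$ are nonzero, so
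$\Hom(\OOO_y,K)=0$ for every $y$. Together with $\Hom(\OOO_y,A)=0$, this gives
$\Hom(\OOO_y,E_\varphi)=0$.
\end{proof}

\section{The special fiber and its smoothing}\label{special}

Put $G=V_0^\dual$, so that $v(G)=\delta$. The formula (\ref{skew}) also holds for
$V_0$. Hence Lemma \ref{kernel} (ii) says that $\RHom(G,E_p)=0$ for general $p$.
We deduce stability from this vanishing, as in Faltings' criterion for bundles on
curves \cite{Fa}.

\begin{lemma}\label{stable}
Let $(V,p)$ be a good pair with $\RHom(G,E_p)=0$. Then all the members of the
pencil of $(V^\dual,E_p)$ are $\sigma_a$-stable for $\frac14<a<\frac{n-1}{4}$.
\end{lemma}

\begin{proof}
The bundles $G$ and $A=V^\dual$ are slope stable, of the same slope and not
isomorphic, and $\chi(G,A)=0$. So $\RHom(G,A)=0$. It follows that
$\RHom(G,K)=0$, and then that $\RHom(G,E)=0$ for every member $E$ of the pencil.

By Lemma \ref{pencil} (i), $E$ lies in $\AAA$. It has $d=2$ and phase $\frac12$.
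Let $U\subset E$ be a nonzero proper subobject in $\AAA$, of class
$\langle r,d,c\rangle$, with quotient $Q$. We have to show that its phase is less
than $\frac12$, that is, $ar-c>0$.

If $d=0$, then $\HHH^{-1}(U)$ is zero or semistable of slope $-\frac12$, and
$\HHH^0(U)$ has finite length. There are no maps from $\HHH^{-1}(U)$ to
$\OOO(-h)$, and no maps from $\OOO_y$ to $E$. So this case does not occur. If
$d=2$, then $Q$ has phase 1, and the assertion is clear.

Let $d=1$. Replacing $U$ by the preimage of the maximal subobject of phase 1 in
$Q$ can only increase its phase. So we may assume that $\Hom(G[1],Q)=0$. Consider
the exact sequence
$$
0\to\HHH^{-1}(U)\to\OOO(-h)\to\HHH^{-1}(Q)\to\HHH^0(U)\to\HHH^0(E).
$$
Since $\HHH^{-1}(Q)$ is torsion free, $\HHH^{-1}(U)$ is either $\OOO(-h)$ or
zero.

In the first case, $\HHH^0(U)$ has $d=0$, so it has finite length $l$. Then
$\HHH^{-1}(Q)=0$, and $l\leq1$ by Lemma \ref{pencil} (i). Hence
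$ar-c=\frac{n+3}{4}-l-a>0$.

In the second case, $U$ is a sheaf of odd rank $r>0$. We have $\Hom(G,U)=0$,
because $\Hom(G[1],Q)$ and $\Hom(G,E)$ vanish. We also have
$\Ext^2(G,U)=\Hom(U,G)^\dual=0$, by comparison of slopes. Therefore
$$
2c+\tfrac r2=\chi(G,U)\leq0,
$$
and again $ar-c>0$.
\end{proof}

From now on, fix a general $p$ and bundles $V_1,\ldots,V_n$ as in Lemma
\ref{span}. Put $A_j=V_j^\dual$ and $x_0=[E_p]\in X_0$.

\begin{corollary}\label{initial}
The objects $G$ and $A_1,\ldots,A_n$ are admissible for $X_0$, and the pencils of
$(A_j,x_0)$ lie in $X_0$. The sections $\theta_{A_j}\in H^0(L_0)$ vanish on
$\Sigma$ and have linearly independent differentials at $x_0$. The contraction
$X_0\to\overline X_0$ is an isomorphism over a neighborhood of the image of
$x_0$.
\end{corollary}

\begin{proof}
The objects $G[1]$ and $A_j[1]$ lie in $\AAA$ and have phase 1, while the points
of $X_0$ are stable of phase $\frac12$. Together with Serre duality, this gives
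admissibility. The pencils lie in $X_0$ by Lemma \ref{stable}, and the
$\theta_{A_j}$ vanish on $\Sigma$ by (\ref{skew}).

The map $p\mapsto E_p$ is injective, hence an immersion at a general point. By
Lemmas \ref{span} and \ref{pencil} (ii), the tangent vectors of the $n$ pencils
at $x_0$ are independent. By Lemmas \ref{char} (i) and \ref{derivative} (i), so
are the differentials of the $\theta_{A_j}$.

By (\ref{kodaira}), every contracted curve has negative degree on $\Delta$. So it
lies in the divisor $\{\theta_G=0\}$, which does not contain $x_0$.
\end{proof}

Let $\pi:(\XXX,\LLL)\to T$ be the Kuranishi family of the pair $(X_0,L_0)$, with
fibers $(X_b,L_b)$. The base $T$ is a small ball of dimension 20. The period map
identifies it with an open subset of the period domain of
$\langle v,\lambda\rangle^\perp$. The next statement is a local form of the
specialization argument of \cite{FMOS1}, \cite{FMOS2}. We include a proof, since
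we need it over the whole of $T$.

\begin{proposition}\label{family}
After shrinking $T$, there is a locally closed submanifold $\FFF\subset\XXX$
through $x_0$, smooth over $T$, with the following properties. Its fibers
$\FFF_b$ are Lagrangian, and $\FFF_0$ coincides with $\Sigma$ near $x_0$. For
every $b$, all the sections of $L_b$ vanish on $\FFF_b$. If $L_b$ is ample, then
$\FFF_b$ is an open subset of $F(X_b,L_b)$ in the classical topology.
\end{proposition}

\begin{proof}
The duality $E\mapsto R\mathcal{H}om(E,\OOO(-h))[1]$ preserves the
$\sigma_a$-stable objects of class $v$ \cite[Proposition 2.11]{BM2}. So it defines
an involution $\tau_0$ of $X_0$, which fixes $\Sigma$ pointwise by (\ref{Ep}). On
$H^2(X_0)$, it fixes $L_0$ and $\Delta$ and acts by $-1$ on their orthogonal
complement. In particular it is antisymplectic, so its fixed locus coincides with
$\Sigma$ near $x_0$. The induced action on $T$ is the reflection in $\Delta$.

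By \cite{Na}, the contraction extends to the Kuranishi families of $X_0$ and
$\overline X_0$, over a finite map $\Def(X_0)\to\Def(\overline X_0)$. By
\cite{Ma1}, \cite{Ma2}, this map is the quotient by the group generated by the
reflections in the exceptional divisors. In our case $X_0$ has Picard number 2,
and $\Delta$ is effective and orthogonal to $L_0$. So the group is generated by
the reflection in $\Delta$. Therefore $\tau_0$ acts trivially on the image of $T$
in $\Def(\overline X_0)$, and extends to a fiberwise involution $\tau$ of the
contracted family $\overline\XXX\to T$. The bundle $\LLL$ descends to
$\overline\XXX$, and $\tau$ preserves it. On the fibers where $L_b$ is ample,
$\tau$ is an antisymplectic involution. It is the involution of
Sect.~\ref{prelim}, as one sees on the fibers of Picard number 1.

By Corollary \ref{initial}, we may identify $\XXX$ with $\overline\XXX$ near
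$x_0$. Let $\FFF$ be the fixed locus of $\tau$ in a small neighborhood of $x_0$.
It is smooth over $T$ with Lagrangian fibers, and we may assume that they are
connected. The last assertion of the proposition is then the description of the
Fano component recalled in \ref{degen}.

It remains to prove that the sections vanish. First, $\tau_0$ acts trivially on
$|L_0|$. Indeed, let $C\in|h|$ be general. The Jacobian of $C$ lies in $X_0$, up
to a subset of codimension 2, and $\tau_0$ acts on it by $-1$. Since $V_1|_C$ has
rank 2 and canonical determinant, $L_0$ restricts to twice a symmetric theta
divisor. All the theta functions of second order are even. So the quotient of any
two sections of $L_0$ is invariant.

By the Kawamata--Viehweg vanishing theorem, $\pi_*\LLL$ is a vector bundle with
fibers $H^0(L_b)$. Lift $\tau$ to an involution of $\LLL$ on $\overline\XXX$ which
acts trivially on $H^0(L_0)$. It then acts trivially on all the $H^0(L_b)$. The
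invariant section $\theta_{A_1}$ vanishes on $\Sigma$ and has a nonzero
differential at $x_0$. As $\tau_0$ acts by $-1$ on the normal space of $\Sigma$,
the lift acts by $-1$ on the fiber of $\LLL$ at $x_0$. Hence it does so along all
of $\FFF$, and invariant sections vanish on $\FFF$.
\end{proof}

\section{Deformation of the pencils and unirationality}\label{deform}

We single out the data which can be transported from one fiber of $\XXX$ to
another.

\begin{definition}\label{model}
A \emph{model} at $b\in T$ consists of a projective K3 surface $S'$ and of the
following data.

(a) A complete family $\EEE$ of simple objects on $S'$, parametrized by $X_b$,
whose Mukai map $\Theta:v^\perp\to H^2(X_b,\ZZ)$ is a Hodge isometry. Here $v$
again denotes the Mukai vector of the objects, and we put
$\lambda=\Theta^{-1}(L_b)$.

(b) Admissible objects $A_1,\ldots,A_n$ with Mukai vector $\lambda$.

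(c) A point $x\in\FFF_b$ such that $\dim\Hom(A_j,E_x)=1$ for all $j$, the
differentials $d_x\theta_{A_j}$ are linearly independent, and the pencils of
$(A_j,x)$ lie in $X_b$.
\end{definition}

The pencils in (c) are defined. Indeed, for every small deformation $A'$ of
$A_j$, the section $\theta_{A'}$ of $L_b$ vanishes on $\FFF_b$ by Proposition
\ref{family}, so Lemma \ref{derivative} (ii) applies. Corollary \ref{initial}
provides a model at $0$. An equivalence $D^b(S')\simeq D^b(S'')$ takes a model at
$b$ to another model at $b$.

\begin{lemma}\label{persist}
Suppose given a model at $b$. Let $B$ be the germ of the space of deformations of
$S'$ in which $v$, $\lambda$ and some ample class remain algebraic. Then $\Theta$
identifies $B$ with a germ of submanifold of $T$ at $b$, and there is a model at
every $b'\in B$ close to $b$. Moreover, with the data (a) and (b) at $b'$ fixed,
one can take for (c) any point of $\FFF_{b'}$ close to $x$.
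\end{lemma}

\begin{proof}
The space of simple objects of class $v$ is smooth over $B$. So $X_b$ is covered
by finitely many open sets $U_i$ such that $\EEE|_{U_i}$ extends to a family over
$U_i\times B$, universal at each point. Universality gives unique germs of
transition maps along $(U_i\cap U_{i'})\times\{b\}$, and by uniqueness they
satisfy the cocycle condition. Since $X_b$ is compact, after shrinking the $U_i$
and $B$ these charts glue to a smooth proper deformation of $X_b$ over $B$. Each
fiber carries a complete family.

The Mukai maps of the fibers are locally constant, and they are morphisms of
Hodge structures. So they are all Hodge isometries. The class $\Theta(\lambda)$
stays algebraic. Hence our deformation is induced from $\XXX$, by the map
$B\to T$ which is given by $\Theta$ on periods. This gives (a).

The objects $A_j$ also deform over $B$. Their deformations are admissible, by
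semicontinuity and properness. This gives (b).

Let $x'$ vary in a small neighborhood of $x$ in the manifold $\FFF|_B$. By
Proposition \ref{family}, the sections $\theta_{A_j}$ vanish at $x'$. By
semicontinuity, $\dim\Hom(A_j,E_{x'})=1$, and the differentials of the
$\theta_{A_j}$ stay independent. So the maps $s$ and their cones $K$ form families
depending on $x'$. The spaces $\Ext^1(K,A_j)$ have constant dimension 2, by the
remark after Definition \ref{model}, so they form a vector bundle. Thus the
pencils of $(A_j,x')$ form a family of objects over a $\PP^1$-bundle. Over the
compact fiber at $x$, this family is induced by a map to $X_b$. By universality,
the map extends uniquely to a neighborhood of that fiber, with values in
$\XXX|_B$. So the pencils of $(A_j,x')$ lie in the fibers of $\XXX$ for all $x'$
near $x$. This gives (c).
\end{proof}

\begin{corollary}\label{enough}
If there is a model at $b$ and $L_b$ is ample, then $F(X_b,L_b)$ has enough
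conics.
\end{corollary}

\begin{proof}
The sections $\theta_{A_j}$ vanish on the open subset $\FFF_b$ of
$F=F(X_b,L_b)$, hence on $F$. Their differentials define global sections
$\xi_{A_j}$ of $T_F\otimes L_b$, which are independent at $x$. By Lemmas
\ref{persist} and \ref{char}, every point of $F$ near $x$ lies on the image of a
morphism $\gamma:\PP^1\to X_b$ of degree 2, which locally lies in $F$ and is
tangent to $\xi_{A_j}$. By analytic continuation, both properties hold on all of
$\PP^1$. The points lying on such curves form a constructible subset of $F$. It
has nonempty interior in the classical topology, so it contains a dense Zariski
open subset.
\end{proof}

\begin{lemma}\label{dense}
No proper closed analytic subset of $T$ contains all the points at which there is
a model.
\end{lemma}

\begin{proof}
Let $T'\subset T$ be a closed analytic subset containing these points. Apply
Lemma \ref{persist} to the model at $0$ and to the deformations of $(S,h)$.
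Surfaces of Picard number 20 are dense among them. So we obtain a model at a
point $b_1\in T$ whose surface $S_1$ has Picard number 20.

Let $\Lambda$ be the algebraic Mukai lattice of $S_1$. The lattice $\Pic S_1$
contains a hyperbolic plane \cite[Ch. 14]{Hu}, so $\Lambda$ contains two
orthogonal hyperbolic planes. The products of $\lambda$ with $(0,0,1)$ and
$(1,0,1)$ are $-2$ and $-(m+1)$. Hence $\lambda$ has divisibility 1 in $\Lambda$.
By Eichler's criterion \cite[Proposition 3.3]{GHS}, all the vectors of square 2
and divisibility 1 in $\Lambda$ are equivalent under isometries. Therefore we can
write
$$
\Lambda=U_1\oplus U_2\oplus\Lambda',\qquad\lambda=f+f',
$$
where $U_1,U_2$ are hyperbolic planes and $f,f'$ is an isotropic basis of $U_1$
with $(f,f')=1$. Choose an isotropic vector $g\in U_2$ outside the rational span
of $U_1$ and $v$, and put $f_k=f+kg$ for $k\in\ZZ$. Then $f_k^2=0$ and
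$(f_k,\lambda)=1$. The plane spanned by $v$ and $\lambda$ is positive definite, so
it does not contain $f$. Thus $f$ and $g$ are independent modulo this plane.
Consequently, the loci
$$
T_k=\{b\in T\mid\mbox{the period of $X_b$ is orthogonal to }f_k\}
$$
define pairwise distinct smooth germs of hypersurfaces at $b_1$.

Fix $k$. By the surjectivity of the period map and the derived Torelli theorem
\cite{Or}, there is an equivalence $D^b(S_1)\simeq D^b(S')$ with a projective K3
surface which takes $f_k$ to $\pm(0,0,1)$. The image of $\lambda$ has rank $\pm1$.
After a twist by a line bundle, it is $\pm(1,0,-1)$. Then $f_k$ and $\lambda$ span
$H^0(S',\ZZ)\oplus H^4(S',\ZZ)$.

Transport the model at $b_1$ to $S'$, and let $H'$ be any ample class on $S'$. The
germ $B$ of Lemma \ref{persist} consists of the periods orthogonal to $f_k$,
$\lambda$, $v$ and $H'$. So $T'$ contains the germ of $T_k\cap H'^\perp$ at $b_1$.
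Since $S'$ has Picard number 20, varying $H'$ gives infinitely many distinct
hypersurfaces in $T_k$. Hence $T'$ contains the germ of $T_k$. This holds for all
$k$, so $T'$ contains a neighborhood of $b_1$, and $T'=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pairs in $\MMM_n$, with their involutions and Fano components, are the fibers
of an algebraic family over a base of finite type. By Lemma \ref{criterion} (i),
the subset $\mathfrak C\subset\MMM_n$ where $F(X,L)$ has enough conics is
constructible. As $\MMM_n$ is irreducible, it suffices to show that $\mathfrak C$
is dense.

Suppose that it is not. The period map from $\MMM_n$ to the arithmetic quotient of
the period domain is algebraic \cite{De}. So the image of $\mathfrak C$ lies in a
closed subvariety of dimension less than 20. Let $T'\subset T$ be the union of the
preimage of this subvariety and of the locus where $L_b$ is not ample. The latter
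locus is the image of the exceptional set of $\XXX\to\overline\XXX$, and it
contains no fiber of Picard number 1. So $T'$ is a proper closed analytic subset
of $T$. By Corollary \ref{enough}, it contains every point at which there is a
model. This contradicts Lemma \ref{dense}.

Hence $\mathfrak C$ contains a dense Zariski open subset. Unirationality follows
from Lemma \ref{criterion} (ii).
\end{proof}

\begin{corollary}\label{cor}
Let $(X,L)$ belong to the open subset of Theorem \ref{main}, and let $F=F(X,L)$.

(i) The manifold $F$ has $n$ birational conic bundle structures whose fibers
through a general point have independent tangent directions.

(ii) If $F$ is defined over a number field, then its rational points over some
finite extension are Zariski dense.
\end{corollary}

\begin{proof}
Send a general point of $F$ to the Chow point of the curve through it which is
tangent to $\xi_j$. The general fiber of this rational map is that rational curve,
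which proves (i). A variety over $\overline{\mathbb Q}$ which is unirational over
$\CC$ is unirational over some number field. This proves (ii).
\end{proof}

\end{document}
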